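# A short proof of the quantile bijection theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** The quantile transform sorts the steps of a walk by their starting heights. Assaf, Forman and Pitman proved that a simple walk is determined by its quantile transform together with the new position of its last step, and they identified the pairs that arise. We prove this theorem in about a page, for arbitrary real steps, from the equality case of the rearrangement inequality. We also give short proofs of its main consequences: the identity in law with the Vervaat transform, and the Brownian version of that identity, including almost sure convergence of the transformed embedded walks.

## 1. The theorem and earlier proofs

A *walk* of length $n\ge 1$ is a sequence $w(i)=x_1+\dots+x_i$, $0\le i\le n$, with real steps $x_i$. We identify it with the word $x_1\cdots x_n$. It is *simple* if all its steps are $\pm1$.

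Order $\mathbb R^2$ lexicographically, and give step $i$ the *key*
$$K_i=(w(i-1),\,i).$$
Let $\phi=\phi_w$ be the permutation with $K_{\phi(1)}<\dots<K_{\phi(n)}$. The *quantile transform* $Q(w)$ is the walk with steps $x_{\phi(1)}\cdots x_{\phi(n)}$. Thus steps are sorted by starting height, and ties are broken by time.

A *quantile pair* $(v,k)$ consists of a walk $v$ of length $n$ and an index $k\in\{1,\dots,n\}$ such that
$$v(j)\ge 0\quad(0\le j<k),\qquad v(j)>v(n)\quad(k\le j<n).\tag{1}$$

**Theorem 1.** *Let $M$ be a multiset of $n$ real numbers. The map*
$$w\longmapsto \big(Q(w),\,\phi_w^{-1}(n)\big)$$
*is a bijection from the walks with step multiset $M$ onto the quantile pairs $(v,k)$ in which $v$ has step multiset $M$.*

Letting $M$ range over the multisets of $\pm1$'s gives the Quantile bijection theorem, the main theorem of Assaf, Forman and Pitman [1, Theorem 2.7]. Their definition also asks that $v$ be nonnegative or a first-passage bridge to a negative value, which follows from (1). The value $k=0$ is excluded, as they note in [1, §7].

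### Previous work

The proof in [1, §§2–6] counts quantile pairs using ballot formulas, the cycle lemma and a duality. It then factors the map through "marked increment arrays" and "partitioned walks", and characterizes the image in each. Finally it recovers the levels one at a time from a discrete Tanaka formula. This argument relies on the steps being $\pm1$.

A second route goes through the *sweep map* of Armstrong, Loehr and Warrington [2]. Section 5 shows that its bijectivity is equivalent to the injectivity in Theorem 1. The known results on that map are as follows.

- Special cases, including $\pm1$ words of sum zero, are inverted level by level using "bounce paths". This is work of Andrews–Krattenthaler–Orsina–Papi, Haglund, Loehr–Warrington and others, surveyed in [2].
- Thomas and Williams [3] proved bijectivity for all integer steps. They pass to a modular sweep map and construct an extremal "equitable partition" by an iterative algorithm.
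- Garsia and Xin [4] gave a direct version of that algorithm for coprime rational Dyck paths. Wang, Xin and Zhang [5] extended it to general Dyck paths.
- McCammond, Thomas and Williams [6] recovered the coprime rational case from a fixed point theorem for parking words, proved with Brouwer's theorem.

### What is new

The main contribution is the injectivity proof in Section 2. It compares two supposed preimages through one sum of squares. It needs no crossing counts, no intermediate classes of objects, no algorithm for finding the levels, and no cases according to the endpoint of the walk. Section 2 uses no outside results.

The same proof covers real steps and gives a short proof that the sweep map is bijective. The statement for general steps could also be deduced from [3] by Section 5, so the novelty I claim is in the proof. Unlike [3–5], it gives no efficient inversion algorithm.

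The second contribution is the proof of the Brownian limit in Section 4. One stochastic integral estimate replaces the convergence of discrete local times, the discrete Tanaka formula and the bridge coupling used in [1, §8].

Several ingredients are familiar. Cutting a walk at its first minimum is classical, and [1, §7] uses it for the Vervaat transform. Rebuilding a walk once its levels are known appears in [1–3]. The last-exit argument is of the kind used for Euler tours by van Aardenne-Ehrenfest and de Bruijn [7]. The fact that sorting does not increase Euclidean distance is used in [6], for a different action.

## 2. Proof of Theorem 1

We need the classical rearrangement inequality with its equality case. Fix real numbers $h_1\le\dots\le h_n$ and $h'_1\le\dots\le h'_n$. A *pairing* is a multiset of $n$ points $(a,a')$ whose first coordinates are the $h_j$ and whose second coordinates are the $h'_j$, with multiplicity. Its *cost* is $\sum(a-a')^2$.

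**Lemma.** *The sorted pairing $\{(h_j,h'_j):1\le j\le n\}$ is the only pairing of minimal cost.*

*Proof.* Any other pairing contains points $(a,a')$ and $(b,b')$ with $a<b$ and $a'>b'$. Exchanging $a'$ and $b'$ lowers the cost by $2(b-a)(a'-b')>0$. There are finitely many pairings, so the claim follows. ∎

We show that the map in Theorem 1 takes values in the stated set, that the two finite sets have the same size, and that the map is injective.

### Step 1. The image consists of quantile pairs

Let $v=Q(w)$ and $k=\phi^{-1}(n)$. For any $I\subseteq\{1,\dots,n-1\}$,
$$\sum_{i\in I}K_{i+1}-\sum_{i\in I}K_i=\Big(\sum_{i\in I}x_i,\ |I|\Big).$$
Each sum on the left consists of $|I|$ distinct keys, and the lexicographic order is compatible with addition.

If $j<k$, then $I=\{\phi(1),\dots,\phi(j)\}$ omits $n$ and indexes the $j$ smallest keys. Hence $(v(j),j)\ge(0,0)$, so $v(j)\ge0$.

If $k\le j<n$, then $I=\{\phi(j+1),\dots,\phi(n)\}$ omits $n$ and indexes the $n-j$ largest keys. Hence $(v(n)-v(j),\,n-j)\le(0,0)$. Since $n-j>0$, this forces $v(n)<v(j)$.

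### Step 2. The two sets have the same size

Call a word *nonnegative* if every prefix has sum $\ge0$, and *falling* if every nonempty suffix has sum $<0$. The empty word is both. Every word factors uniquely as $FP$ with $F$ falling and $P$ nonnegative, because these conditions say exactly that the cut is at the first time the walk attains its minimum.

Apply this to the first $n-1$ steps. Every walk of length $n$ is then uniquely of the form $FPy$, where $y$ is a single step. Condition (1) says exactly that $v=PyF$, with $P$ nonnegative, $F$ falling, and $y$ in position $k$. So
$$FPy\longmapsto (PyF,\ |P|+1)$$
is a bijection between the two sets in the theorem.

### Step 3. The map is injective

Suppose $w$ and $w'$ both map to $(v,k)$, and let $y_1,\dots,y_n$ be the steps of $v$. Write $\phi=\phi_w$. Let
$$h_j=w(\phi_w(j)-1),\qquad h'_j=w'(\phi_{w'}(j)-1)$$
be the heights from which $w$ and $w'$ take the step $y_j$. Both sequences are nondecreasing. Both walks finish with the step $y_k$ and end at $v(n)$, so $h_k=h'_k$.

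It suffices to show that $h=h'$. Indeed, $h$ and $y$ determine $w$: it starts at $0$, and on its $r$-th visit to a height $a$ it takes the step $y_j$, where $j$ is the $r$-th index with $h_j=a$.

Define points of the plane by
$$z_j=(h_j,h'_j),\qquad z_j^*=\begin{cases}(h_j+y_j,\ h'_j+y_j)&\text{if } j\ne k,\\ (0,0)&\text{if } j=k.\end{cases}$$
The first coordinates of the $z_j^*$ are $0$ and the endpoints of all steps of $w$ except the last. These numbers are $w(0),\dots,w(n-1)$, which are the $h_j$ in some order. The same holds for the second coordinates and $w'$. So $\{z_j^*\}$ is a pairing.

For each $j$, the difference between the two coordinates is the same for $z_j^*$ as for $z_j$. So this pairing has the same cost as the sorted one. By the Lemma,
$$\text{each } z_j^* \text{ equals some } z_i.\tag{2}$$

Suppose that $D=\{j:h_j<h'_j\}$ is nonempty. Choose the $j\in D$ whose step occurs latest in $w$, that is, with $\phi(j)$ maximal. Since $h_k=h'_k$, we have $j\neq k$. By (2) there is an $i$ with
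$$h_i=h_j+y_j<h'_j+y_j=h'_i.$$
Let $l$ be the largest index with $h_l=h_i$. Then $h_l=h_i<h'_i\le h'_l$, so $l\in D$.

Ties are broken by time, so step $\phi(l)$ is the last step that $w$ takes from height $h_i$. Step $\phi(j)$ arrives at that height and is not the final step of $w$, so step $\phi(j)+1$ starts there. Hence $\phi(l)>\phi(j)$, contradicting the choice of $j$.

Thus $h_j\ge h'_j$ for all $j$, and by symmetry $h=h'$. This proves Theorem 1. ∎

## 3. The Vervaat transform

Write $w=FP$ as in Step 2. The *Vervaat transform* [8] of $w$ is $V(w)=PF$. For simple walks, the count below is [1, Corollary 7.4].

**Corollary 2.** *Every walk $v$ has equally many preimages under $Q$ and under $V$. Hence, if a random walk $W$ of length $n$ has exchangeable real steps, then $Q(W)$ and $V(W)$ have the same law.*

*Proof.* The $V$-preimages of $v$ correspond to the factorizations $v=PF$. These correspond to the indices $r\in\{0,\dots,n\}$ with
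$$v(j)\ge0\quad(0\le j\le r),\qquad v(j)>v(n)\quad(r\le j<n).$$
If $v(n)\ge0$, then $r=0$ is impossible and the condition $v(r)\ge0$ is redundant. What remains is (1) with $k=r$. If $v(n)<0$, then $r=n$ is impossible and the condition $v(r)>v(n)$ is redundant. What remains is (1) with $k=r+1$. Theorem 1 now gives the first claim.

Given its multiset of steps, $W$ is uniform among the walks with that multiset. This gives the second claim. ∎

## 4. Brownian motion

Let $B$ be a standard Brownian motion. We use three textbook facts [9, Chapters IV and VI].

**(a) Local time.** Almost surely, the occupation measure of $(B(s))_{0\le s\le1}$ has a continuous density $\ell$.

**(b) Tanaka's formula.** For each fixed $a$, almost surely
$$\int_0^1\mathbf 1\{B(s)\le a\}\,dB(s)=J(a),\qquad\text{where } J(a):=\tfrac12\ell(a)+a^+-(a-B(1))^+.$$

**(c) The exponential martingale inequality.** If $G$ is predictable and $\mathbf E\int_0^\infty G^2ds<\infty$, then for all $\varepsilon,\eta>0$,
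$$\mathbf P\Big(\Big|\int_0^\infty G\,dB\Big|\ge\varepsilon,\ \int_0^\infty G^2ds\le\eta\Big)\le2e^{-\varepsilon^2/(2\eta)}.$$

Extrema of $B$ are taken over $[0,1]$. The function $a\mapsto\operatorname{Leb}\{s\in[0,1]:B(s)\le a\}$ is a continuous increasing bijection from $[\min B,\max B]$ onto $[0,1]$. Let $A$ be its inverse. Following [1], define
$$Q(B)(t)=J(A(t)),\qquad 0\le t\le1.$$
For a continuous $f$ on $[0,1]$ with $f(0)=0$, let $\theta$ be the first time $f$ attains its minimum. The Vervaat transform of $f$ is
$$V(f)(t)=f\big((\theta+t)\wedge1\big)-f(\theta)+f\big((\theta+t-1)^+\big).$$

For $m\ge1$, put $\delta=2^{-m}$ and $N=4^m$. Let $\tau_0=0$, and let $\tau_i$ be the first time after $\tau_{i-1}$ at which $|B-B(\tau_{i-1})|=\delta$. The *embedded walk* $W_m(i)=B(\tau_i)$, $0\le i\le N$, has independent fair steps $\pm\delta$.

**Theorem 3** ([1, Theorems 8.16 and 8.19]). *Almost surely, $Q(W_m)(\lfloor 4^mt\rfloor)\to Q(B)(t)$ uniformly in $t\in[0,1]$. Moreover, $(Q(B),B(1))$ and $(V(B),B(1))$ have the same law.*

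*Proof.* Write $W=W_m$. Let $K_i$ be its keys, $\phi$ its sorting permutation, and $h_j=W(\phi(j)-1)$ its sorted heights.

*The height $h_j$ is close to $A(j/N)$.* The variables $\tau_i-\tau_{i-1}$ are independent, with mean $\delta^2=1/N$ and variance $\frac23\delta^4$. Kolmogorov's inequality gives $\mathbf P(\max_{i\le N}|\tau_i-i/N|>\delta^{1/2})\le\delta$. By Borel–Cantelli, almost surely
$$\max_{i\le N}|\tau_i-i/N|\le\delta^{1/2}\quad\text{for all large }m.\tag{3}$$
Since $B$ is continuous, it follows that almost surely
$$e_m:=\max_{1\le i\le N}\ \sup_{(i-1)/N\le s\le i/N}|W(i-1)-B(s)|\longrightarrow0.$$

At least $j$ of the values $W(0),\dots,W(N-1)$ are $\le h_j$, and at most $j-1$ are $<h_j$. So during $[0,1]$, $B$ spends time at least $j/N$ at or below $h_j+e_m$, and time at most $(j-1)/N$ below $h_j-e_m$. Therefore
$$|h_j-A(j/N)|\le e_m\qquad(1\le j\le N).\tag{4}$$

*The value $Q(W)(j)$ is close to $J(h_j)$.* Consider the deterministic pairs $(a,r)$ with $a\in\delta\mathbb Z$, $|a|\le N\delta$ and $r\in\{1,\dots,N\}$. There are at most $3N^2$ of them, and they include every possible key. For each pair define
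$$G^{a,r}(s)=\sum_{i=1}^N\mathbf 1\{K_i\le(a,r)\}\,\mathbf 1\{\tau_{i-1}<s\le\tau_i\}\;-\;\mathbf 1\{B(s)\le a,\ s\le1\}.$$
This process is predictable, because $K_i$ is known at time $\tau_{i-1}$. By (b), almost surely for all these pairs,
$$\int_0^\infty G^{a,r}dB=\sum_{i:\,K_i\le(a,r)}\big(W(i)-W(i-1)\big)-J(a).\tag{5}$$

We have $|G^{a,r}|\le1$, and $G^{a,r}$ vanishes after time $\tau_N\vee1$. On $(\tau_{i-1},\tau_i]$ we have $|B(s)-W(i-1)|\le\delta$. So for $0<s\le\tau_N\wedge1$, the two terms of $G^{a,r}(s)$ cancel unless $|B(s)-a|\le\delta$. By (a) and (3), almost surely, for all large $m$ and all pairs,
$$\int_0^\infty (G^{a,r})^2ds\le|\tau_N-1|+2\delta\max\ell\le2\delta^{1/2}.$$

Apply (c) with $\varepsilon=\delta^{1/8}$ and $\eta=2\delta^{1/2}$, and sum over the pairs. The total is at most $6\cdot16^m\exp(-2^{m/4}/4)$, which is summable in $m$. So almost surely, for all large $m$, every integral in (5) is smaller than $\delta^{1/8}$ in absolute value. Taking $(a,r)=K_{\phi(j)}$ gives
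$$|Q(W)(j)-J(h_j)|<\delta^{1/8}\qquad(1\le j\le N).\tag{6}$$

*Conclusion.* The functions $J$ and $A$ are uniformly continuous, and $J(A(0))=J(\min B)=0=Q(W)(0)$. So (4) and (6) prove the uniform convergence.

Now interpolate walks linearly and rescale time to $[0,1]$. Almost surely, $Q(W_m)\to Q(B)$ and $W_m\to B$ uniformly. Since $B$ almost surely attains its minimum at a unique time, the first minimum times of the $W_m$ converge to that time. Hence $V(W_m)\to V(B)$ uniformly.

By Corollary 2, $Q(W_m)$ and $V(W_m)$ have the same law, and therefore so do $Q(B)$ and $V(B)$. Both paths end at $B(1)$, which gives the joint identity. ∎

## 5. The sweep map

In a word $u=u_1\cdots u_p$ of real numbers, the *level* of $u_i$ is $u_1+\dots+u_i$. The sweep map of [2] first lists the letters of negative level and then those of nonnegative level. Each group is listed in decreasing order of level, with ties read from right to left. Call the resulting word $\operatorname{sw}(u)$.

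**Corollary 4** (Thomas and Williams [3], for integer letters). *The sweep map is a bijection on the rearrangements of any word.*

*Proof.* Fix a real number $y$, and put $w=u_p\cdots u_1y$ and $s=u_1+\dots+u_p$. In $w$, the step $u_i$ starts at height $s$ minus its level, and the last step starts at height $s$. Write $Q(w)=PyF$, where the displayed $y$ is the last step of $w$. Comparing the two sorting rules gives
$$\operatorname{sw}(u)=FP.$$
By Step 1, $F$ is falling and $P$ is nonnegative. By the unique factorization in Step 2, $\operatorname{sw}(u)$ determines $F$ and $P$, and hence the quantile pair of $w$. By Theorem 1 it determines $u$. An injection of a finite set into itself is a bijection. ∎

Conversely, the quantile pair of $w$ determines $y$ and $FP=\operatorname{sw}(u)$. So injectivity of the sweep map implies the injectivity in Theorem 1. This is the equivalence mentioned in Section 1.
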